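\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Tropical bases for the commuting variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morrison and Tran asked for a formula for a tropical basis of the variety of
commuting pairs of $n\times n$ matrices. We give one, by elimination, of degree
at most $2n^2\,2^{n^2}$, and we prove that every tropical basis contains a
polynomial of degree $2^{\Omega(n^2)}$. We also show that any system of
polynomial equations over the integers can be encoded in a single lifting
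problem for commuting matrices. Hence membership in the tropical commuting
variety is NP-hard and depends on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Few conditions in linear algebra are as easy to check as $XY=YX$. For
$n\times n$ matrices over a field, the following facts need no proof:
{\em
\begin{itemize}
\item Commutativity is expressed by equations of degree two.
\item It can be tested with polynomially many arithmetic operations.
\item The test is the same over all fields.
\end{itemize}
}
We ask what is left of these facts when only the orders of magnitude of the
entries are known. Fix an algebraically closed field $F$, of any characteristic,
and let $K=F(\!(t^{\RR})\!)$ be the field of Hahn series. Its elements are the
sums $\sum c_st^s$ with $c_s\in F$ and well-ordered support in $\RR$, and it is
algebraically closed. The \emph{valuation} $\val$ of a series is its least
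exponent, and $\val 0=\infty$. We apply $\val$ to vectors and matrices entry by
entry.

\begin{defn}
A pair $(A,B)$ of real $n\times n$ matrices is \emph{liftable} if there are
matrices $X,Y$ over $K$ with $XY=YX$, $\val X=A$ and $\val Y=B$. The liftable
pairs form the \emph{tropical commuting variety}
$\mathcal{TC}_n\subset\RR^{2n^2}$.
\end{defn}

\begin{defn}
A non-zero polynomial $f=\sum c_\nu x^\nu$ over $K$ \emph{rejects} a real
vector $w$ if the minimum of $\val c_\nu+w\cdot\nu$ is attained by only one
$\nu$. A \emph{tropical basis} for $\mathcal{TC}_n$ is a finite set of
polynomials in the $2n^2$ entries of $X$ and $Y$, all vanishing on commuting
pairs, such that each non-liftable pair is rejected by one of them. Let
$\delta_n$ be the least integer for which some tropical basis has all its
degrees at most $\delta_n$.
\end{defn}

A polynomial that rejects $w$ has no zero of valuation $w$. Thus a tropical
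basis is a complete list of obstructions to lifting. Morrison and Tran
\cite{MT} showed that the entries of $XY-YX$ form such a list for $n=2$, and
that further polynomials are needed for $n=3$. They posed the problem of
finding a formula for a tropical basis when $n\ge3$. We give a formula, and we
show that the exponent in its degree has the smallest possible order.

\begin{thm}\label{thm:main}
The polynomials $R_\gamma$ of Definition~\ref{def:formula}, formed for the
commuting variety, are a tropical basis for $\mathcal{TC}_n$. For $n\ge70$ and
$m=\lfloor (n-9)/61\rfloor$ we have
\[
2^{m^2-1}\quad\le\quad\delta_n\quad\le\quad 2n^2\,2^{n^2}.
\]
In particular $\delta_n=2^{\Theta(n^2)}$.
\end{thm}

The other two facts in our list fail as well, because the lifting problem
contains all polynomial equations.

\begin{thm}\label{thm:universal}
Every finite system $\Sigma$ of polynomial equations over $\ZZ$ can be
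transformed in polynomial time into a pair $(A,B)$ of square matrices, with
integer entries of absolute value at most $126$, such that the following holds
for every algebraically closed field $F$. The pair $(A,B)$ is liftable if and
only if $\Sigma$ has a solution in $F$.
\end{thm}

The lower bound in Theorem~\ref{thm:main} is Proposition~\ref{prop:lower}, and
the rest of that theorem follows from Theorem~\ref{thm:formula}. The formula
comes from elimination theory and is not practical to evaluate.
Theorems~\ref{thm:main} and~\ref{thm:universal} explain why no formula can be
simple.

Section~\ref{sec:products} replaces commutativity by a more flexible problem
about the product of two matrices. In that problem the valuation of an entry may
be bounded from below rather than prescribed. These hidden valuations drive
both of our constructions. In Section~\ref{sec:equations} we use them to
simulate arithmetic and prove Theorem~\ref{thm:universal}.

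In Section~\ref{sec:squarings} we pack $m^2$ successive squarings into matrices
with $O(m)$ rows and columns. The result is an integer pair which is not
liftable but lies within distance $2^{-m^2}$ of a liftable pair. Polynomials of
small degree cannot separate the two. Section~\ref{sec:formula} contains the
formula, which is valid for any irreducible cone, and an extension to commuting
tuples. Earlier work and remaining questions are collected in
Section~\ref{sec:related}.

\section{Products of two matrices}\label{sec:products}

Inequalities between matrices are meant entrywise. We write $O(t^c)$ for any
series or matrix of valuation at least $c$. A \emph{unit} is a series of
valuation zero. We shall use the following observation twice:
\begin{equation}\label{eq:split}
\text{a series of valuation at least $c$ is a sum of two series of valuation
exactly $c$.}
\end{equation}
Indeed, one summand can be $\lambda t^c$, where $\lambda\in F$ is different
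from zero and from the coefficient of $t^c$.

\begin{defn}
A \emph{product problem} $\Pi$ of \emph{format} $(p,q,r)$ consists of real
matrices $\alpha$, $\beta$, $\tau$ of sizes $p\times q$, $q\times r$,
$p\times r$, in which some entries of $\alpha$ and $\beta$ are \emph{marked}.
A \emph{solution} is a pair of matrices $U,V$ over $K$ with
\[
\val U\ge\alpha,\qquad \val V\ge\beta,\qquad \val(UV)\ge\tau,
\]
and with equality at all marked entries. We say that $\Pi$ has \emph{height at
most} $L$ if all entries of $\alpha,\beta,\tau$ lie in $[-L,L]$. Here $L$ is
always a positive integer.
\end{defn}

\begin{ex}
Let $\alpha=(0,0)$, $\beta=(0,1)^T$ and $\tau=1$. If all four entries are
marked then $UV$ is a unit, and there is no solution. If we remove the mark from
the first entry of $\alpha$, then $U=(t,1)$, $V=(1,t)^T$ is a solution.
\end{ex}

The purpose of this section is to turn product problems into lifting problems.

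\begin{prop}\label{prop:reduction}
Fix a format $(p,q,r)$, a set of marked positions and an integer $L\ge1$, and
put $n=3p+9q+r$. There is a map $\Phi$, independent of $F$, from the product
problems of height at most $L$ with this format and these marks to pairs of
real $n\times n$ matrices, such that:
\begin{itemize}
\item[(a)] $\Phi(\Pi)$ is liftable if and only if $\Pi$ has a solution.
\item[(b)] $\Phi$ does not increase distances in the maximum norm.
\item[(c)] The entries of $\Phi(\Pi)$ lie in $[-126L,126L]$. If $\Pi$ has
integer entries then so does $\Phi(\Pi)$, and it is computable in polynomial
time.
\end{itemize}
\end{prop}

The proof has three steps. We first mark all entries, then get rid of $\tau$,
and finally pass to commuting matrices. Let $\eta(c)$ denote the square matrix,
of whatever size is required, with zeros on the diagonal and $c$ elsewhere.

\begin{lem}\label{lem:mark}
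Let $\Pi=(\alpha,\beta,\tau)$ have format $(p,q,r)$ and height at most $L$. Let
$\alpha^+$ be obtained from $\alpha$ by adding $1$ to its marked entries. Define
a problem $\Pi'$ of format $(p+q,2q,r)$ and height at most $3L$ by
\[
\alpha'=\begin{pmatrix}\alpha&\alpha^+\\ \eta(3L)&\eta(3L)\end{pmatrix},
\qquad
\beta'=\begin{pmatrix}\beta\\ \beta\end{pmatrix},
\qquad
\tau'=\begin{pmatrix}\tau\\ \tau_0\end{pmatrix},
\]
where all entries of $\tau_0$ equal $2L$. Mark every entry of $\alpha'$, and let
both copies of $\beta$ keep their marks. Then $\Pi'$ has a solution if and only
if $\Pi$ does.
\end{lem}

\begin{proof}
Let $(U,V)$ solve $\Pi$. We can write $U=U_0+U_1$ with $\val U_0=\alpha$ and
$\val U_1=\alpha^+$. At an unmarked entry this is (\ref{eq:split}), and at a
marked entry $(i,k)$ we give $U_1$ the value $t^{\alpha_{ik}+1}$. For any matrix
$D$ with $\val D=\eta(3L)$, the factors in
\[
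\begin{pmatrix}U_0&U_1\\ D&-D\end{pmatrix}
\begin{pmatrix}V\\ V\end{pmatrix}=\begin{pmatrix}UV\\ 0\end{pmatrix}
\]
solve $\Pi'$.

Conversely, suppose that $\Pi'$ is solved by
$\left(\begin{smallmatrix}U_0&U_1\\ D_0&D_1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}V_0\\ V_1\end{smallmatrix}\right)$. Let $\Delta_0$ and
$\Delta_1$ be the diagonal parts of $D_0$ and $D_1$. Since
$D_e=\Delta_e+O(t^{3L})$ and $V_e=O(t^{-L})$ for $e=0,1$, the last $q$ rows of
the product give $\Delta_0V_0+\Delta_1V_1=O(t^{2L})$. Hence
$V_1=\Lambda V_0+O(t^{2L})$, where $\Lambda=-\Delta_1^{-1}\Delta_0$ is a
diagonal matrix of units. Put $U=U_0+U_1\Lambda$. Then $\val U\ge\alpha$, with
equality at the marked entries, and
\[
UV_0\,=\,U_0V_0+U_1V_1+O(t^{L}).
\]
All entries of $\tau$ are at most $L$, so $(U,V_0)$ solves $\Pi$.
\end{proof}

\begin{lem}\label{lem:slack}
Let $\Pi=(\alpha,\beta,\tau)$ have format $(p,q,r)$ and height at most $L$, with
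all entries of $\alpha$ and $\beta$ marked. Put
\[
\alpha'=\begin{pmatrix}\alpha&\eta(2L)&\eta(2L)\end{pmatrix},
\qquad
\beta'=\begin{pmatrix}\beta\\ \tau\\ \tau\end{pmatrix}.
\]
The following are equivalent:
\begin{itemize}
\item[(a)] $\Pi$ has a solution.
\item[(b)] There are $U',V'$ of valuations $\alpha',\beta'$ with $U'V'=0$.
\item[(c)] There are $U',V'$ of valuations $\alpha',\beta'$ with $U'V'=O(t^L)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(U,V)$ solve $\Pi$, and choose $D$ with $\val D=\eta(2L)$ and diagonal part
$\Delta$. Then $D$ is invertible and $D^{-1}=\Delta^{-1}+O(t^{2L})$. The matrix
$-D^{-1}UV=-\Delta^{-1}UV+O(t^L)$ has valuation at least $\tau$. By
(\ref{eq:split}) it equals $S_0+S_1$ with $\val S_0=\val S_1=\tau$. Now
$UV+DS_0+DS_1=0$, which gives (b). Clearly (b) implies (c).

Finally, (c) says that $UV+D_0S_0+D_1S_1=O(t^L)$ for matrices with
$\val U=\alpha$, $\val V=\beta$, $\val D_e=\eta(2L)$ and $\val S_e=\tau$. Up to
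$O(t^L)$, the matrix $D_eS_e$ is $S_e$ with its rows multiplied by units. Hence
$\val(UV)\ge\tau$, and (a) holds.
\end{proof}

For the third step, let $\alpha$ and $\beta$ be real matrices of sizes
$p\times q$ and $q\times r$ with entries in $[-L,L]$. Divide
$\{1,\dots,p+q+r\}$ into sets $\mathcal P,\mathcal Q,\mathcal R$ of sizes
$p,q,r$. We index $\alpha$ by $\mathcal P\times\mathcal Q$ and $\beta$ by
$\mathcal Q\times\mathcal R$. With $\eta=\eta(3L)$, define
\begin{equation}\label{eq:AB}
A_{ab}=\min_{i\in\mathcal P,\,k\in\mathcal Q}(\eta_{ai}+\alpha_{ik}+\eta_{kb}),
\qquad
B_{ab}=\min_{k\in\mathcal Q,\,j\in\mathcal R}(\eta_{ak}+\beta_{kj}+\eta_{jb}).
\end{equation}

\begin{lem}\label{lem:commute}
If $UV=0$ for some $U,V$ of valuations $\alpha,\beta$, then $(A,B)$ is liftable.
If $(A,B)$ is liftable, then $UV=O(t^{4L})$ for some $U,V$ of valuations
$\alpha,\beta$.
\end{lem}

\begin{proof}
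Two entries of $\alpha$ differ by less than $3L$. So a pair $(i,k)$ that attains
the minimum for $A_{ab}$ has $i=a$ whenever $a\in\mathcal P$, and $k=b$ whenever
$b\in\mathcal Q$. In particular $A$ agrees with $\alpha$ on
$\mathcal P\times\mathcal Q$, and its other entries are at least $2L$. Likewise
$B$ agrees with $\beta$ on $\mathcal Q\times\mathcal R$, and its other entries
are at least $2L$.

Suppose that $UV=0$. Let $X_0$ have the block $U$ in position
$\mathcal P\times\mathcal Q$, let $Y_0$ have the block $V$ in position
$\mathcal Q\times\mathcal R$, and let all other entries be zero. Then
$X_0Y_0=Y_0X_0=0$. For a matrix $G$ over $F$, put $g=I+t^{3L}G$, so that
$g^{-1}=I-t^{3L}G+O(t^{6L})$. The matrices $X=gX_0g^{-1}$ and $Y=gY_0g^{-1}$
commute, and
\[
X_{ab}\,=\sum_{i\in\mathcal P,\,k\in\mathcal Q}g_{ai}\,U_{ik}\,(g^{-1})_{kb}
\]
has valuation at least $A_{ab}$. Let $u_{ik}\ne0$ be the leading coefficient of
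$U_{ik}$. The coefficient of $t^{A_{ab}}$ in $X_{ab}$ is
\[
\begin{array}{llcll}
u_{ab}&\text{if }a\in\mathcal P,\ b\in\mathcal Q,&\quad&
-\sum u_{ak}G_{kb}&\text{if }a\in\mathcal P,\ b\notin\mathcal Q,\\[2pt]
\sum u_{ib}G_{ai}&\text{if }a\notin\mathcal P,\ b\in\mathcal Q,&&
-\sum u_{ik}G_{ai}G_{kb}&\text{if }a\notin\mathcal P,\ b\notin\mathcal Q,
\end{array}
\]
where the sums run over the indices attaining the minimum in (\ref{eq:AB}).
In each sum, different indices give different monomials in the entries of $G$.
So each of these coefficients is a non-zero polynomial in $G$. The same holds
for $Y$. As $F$ is infinite, some $G$ gives $\val X=A$ and $\val Y=B$.

Conversely, let $(X,Y)$ be a commuting lift of $(A,B)$. Let $U$ be the
$\mathcal P\times\mathcal Q$ block of $X$ and $V$ the
$\mathcal Q\times\mathcal R$ block of $Y$. For $i\in\mathcal P$ and
$j\in\mathcal R$ we have
\[
(UV)_{ij}\,=\,\sum_{c}Y_{ic}X_{cj}\,-\sum_{c\notin\mathcal Q}X_{ic}Y_{cj}.
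\]
Every factor on the right has valuation at least $2L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Transposing a problem, that is, passing to $(\beta^T,\alpha^T,\tau^T)$,
preserves solvability. Apply Lemma~\ref{lem:mark}, transpose, apply
Lemma~\ref{lem:mark} again, and transpose back. We obtain an equivalent problem
of format $(p+q,4q,r+2q)$ and height at most $9L$ in which both factors are
fully marked. Lemma~\ref{lem:slack} then gives matrices of sizes
$(p+q)\times(2p+6q)$ and $(2p+6q)\times(r+2q)$ with entries in $[-18L,18L]$.
Let $\Phi(\Pi)$ be the pair (\ref{eq:AB}) formed from them, with $18L$ in place
of $L$. Its size is $n=3p+9q+r$, and (a) follows from the three lemmas.

Each entry of $\Phi(\Pi)$ is a minimum of terms, and each term is either a fixed
integer or an entry of $\Pi$ plus a fixed integer. This gives (b) and the second
sentence of (c). The bound in (c) is $18L+2\cdot54L=126L$.
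\end{proof}

\section{Pairs constructed from equations}\label{sec:equations}

A product problem with $q=3$ describes a configuration in the projective plane.
The rows of $U$ are the points and the columns of $V$ are the lines. We specify
each row of $\alpha$ and each column of $\beta$ by a \emph{pattern} in three
symbols:
\[
\bullet\ =\ \text{marked entry }0,\qquad
*\ =\ \text{unmarked entry }0,\qquad
\circ\ =\ \text{unmarked entry }1.
\]
We also choose a set of point-line pairs, called \emph{incidences}. We put
$\tau_{ij}=1$ for these pairs and $\tau_{ij}=0$ for the others. The next lemma
uses the passage to constant terms by which Develin, Santos and Sturmfels
\cite[\S7]{DSS} read off a matroid representation from a lift of a zero-one
matrix.

\begin{lem}\label{lem:constant}
Such a problem has a solution if and only if the points and lines can be
represented by vectors in $F^3$, non-zero at each $\bullet$ and zero at each
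$\circ$, so that incident pairs have scalar product zero.
\end{lem}

\begin{proof}
Such vectors form a solution with constant entries. Conversely, all entries of a
solution have non-negative valuation, and their constant terms give the required
vectors.
\end{proof}

We now run von Staudt's constructions for sum and product. The patterns rule
out the usual degeneracies, so no non-incidences have to be imposed.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By introducing new variables, we can rewrite $\Sigma$ in polynomial time as a
list of equations $z=xy$ and $z=x+y$. Each of the \emph{symbols} $x,y,z$ is a
variable or one of the constants $0,1$. Consider the following configuration.
\begin{itemize}
\item There are points $P_0$, $P_1$, $P_\infty$ with patterns
$(\circ,\circ,\bullet)$, $(\bullet,\bullet,\bullet)$, $(\bullet,\bullet,\circ)$,
and for each variable $x$ a point $P_x$ with pattern $(*,*,\bullet)$. All of
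them lie on one line with pattern $(\bullet,\bullet,\circ)$.
\item For each symbol $x$ there are lines $v_x$ and $h_x$ through $P_x$, with
patterns $(\bullet,\circ,*)$ and $(\circ,\bullet,*)$.
\item For each equation $z=xy$ there are two points with pattern
$(*,*,\bullet)$, one on $v_1$ and $h_x$, the other on $v_y$ and $h_z$. A line
with pattern $(*,\bullet,\circ)$ passes through both.
\item For each equation $z=x+y$ there are two points with pattern
$(*,*,\bullet)$, one on $v_0$ and $h_x$, the other on $v_y$ and $h_z$. A line
with pattern $(*,\bullet,*)$ passes through both and through $P_\infty$.
\end{itemize}

Suppose that this configuration is represented over $F$. After rescaling the
three coordinates we have $P_1=(1,1,1)$. We regard points with non-zero last
coordinate as points of the affine plane. The first line is then the diagonal.
So each $P_x$ has the form $(x,x)$, which assigns a value in $F$ to the symbol
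$x$, and the constants receive their proper values. The lines $v_x$ and $h_x$
are the vertical and horizontal lines through $P_x$. The third item says that
$(1,x)$ and $(y,z)$ lie on a non-vertical line through the origin, so $z=xy$.
The fourth says that $(0,x)$ and $(y,z)$ lie on a line of slope one, so $z=x+y$.

Conversely, for any solution of $\Sigma$, the points and lines just described
have the required patterns and incidences. By Lemma~\ref{lem:constant}, the
product problem is solvable exactly when $\Sigma$ is. We conclude by applying
Proposition~\ref{prop:reduction} with $L=1$.
\end{proof}

\begin{cor}
For every $F$, it is NP-hard to decide whether a pair of integer matrices is
liftable, even if the entries are bounded by $126$ in absolute value. For each
prime $p$ there is a pair that is liftable precisely in characteristic $p$, and
another that is liftable precisely in the other characteristics.
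\end{cor}

\begin{proof}
Satisfiability of a Boolean formula is expressed over any field by the equations
$x^2=x$ together with one equation for each clause. For instance,
$x\vee\neg y\vee z$ becomes $(1-x)y(1-z)=0$. For the second assertion use the
equations $p=0$ and $px=1$.
\end{proof}

\section{A chain of squarings}\label{sec:squarings}

Our lower bound on degrees comes from an upper bound on distances.

\begin{lem}\label{lem:near}
Let $w$ be a pair of integer matrices at distance at most $\varepsilon$, in the
maximum norm, from a liftable pair $w'$. A polynomial which vanishes on
commuting pairs and rejects $w$ has degree at least $1/(2\varepsilon)$.
\end{lem}

\begin{proof}
Let $f=\sum c_\nu x^\nu$ be such a polynomial, of degree $D$. Let
$c_\kappa x^\kappa$ be its unique minimal term at $w$, put $s=\val c_\kappa$,
and let $g\in F[x]$ be the coefficient of $t^s$ in $f$. Then $g$ vanishes on all
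commuting pairs over $F$. By the Nullstellensatz, it also vanishes on all
commuting pairs over $K$.

The monomial $x^\kappa$ occurs in $g$. Any other monomial $x^\nu$ of $g$ has
$\val c_\nu\le s$, and therefore $w\cdot\nu>w\cdot\kappa$. Since $w$ is
integral,
\[
w'\cdot(\nu-\kappa)\ \ge\ w\cdot(\nu-\kappa)-2D\varepsilon\ \ge\
1-2D\varepsilon.
\]
If $2D\varepsilon<1$ then $g$ rejects the liftable pair $w'$, which is
impossible.
\end{proof}

We shall build a product problem that squares a series again and again. The
input has prescribed valuation $\varepsilon$, the output must have valuation at
least $1$, and the intermediate valuations are hidden. If each squaring had its
own rows and columns, only $O(n)$ squarings would fit. To fit $\Omega(n^2)$ of
them, we let every row and every column take part in many squarings, and we use
convex weights to keep these apart.

Fix $m\ge1$. The left factor has rows $P_i,Q_i,R_i$ for $0\le i\le m$. The right
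factor has columns $a_j,b_j,c_j,d_j,h_j$ for $0\le j<5m$. The $3m$ middle
indices are grouped into \emph{blocks} $k=0,\dots,m-1$ of three indices each.
So the format is $(3m+3,\,3m,\,25m)$. In every block we use the patterns
\begin{gather*}
P:(\bullet,*,*),\qquad Q:(\bullet,\bullet,*),\qquad R:(\bullet,*,*),\\
a:(*,\circ,\bullet),\quad b:(\circ,*,\bullet),\quad c:(\circ,\bullet,\bullet),
\quad d:(*,\bullet,\circ),\quad h:(\circ,\circ,\bullet).
\end{gather*}
We then add weights, keeping the marks. In block $k$, we add $2k^2+ki$ to the
entries of $\alpha$ in the rows with subscript $i$, and we add $-kj$ to the
entries of $\beta$ in the columns with subscript $j$.

Write the $k$-th block of the row $P_i$ of $U$ as $t^{2k^2+ki}P_i^k$, and that
of the column $a_j$ of $V$ as $t^{-kj}a_j^k$, and similarly for the other
letters. The conditions on $U$ and $V$ say that the vectors
$P_i^k,a_j^k,\ldots\in K^3$ obey the unweighted patterns. The entry of $UV$ in
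position $(P_i,a_j)$ is
\begin{equation}\label{eq:entry}
\sum_{k=0}^{m-1}t^{\,\omega_k(j-i)}\,P_i^k\cdot a_j^k,
\qquad\text{where}\quad\omega_k(s)=2k^2-ks,
\end{equation}
and the same formula holds for the other letters. Let $\omega(s)$ be the least
of $\omega_0(s),\dots,\omega_{m-1}(s)$. From
$\omega_{k+1}(s)-\omega_k(s)=4k+2-s$ we see the following:
\begin{itemize}
\item[(i)] If $|s-4k|\le1$, then the minimum is attained only by block $k$.
\item[(ii)] If $s=4k+2$ and $k\le m-2$, then it is attained only by blocks $k$
and $k+1$.
\end{itemize}
In both cases all other blocks have weight at least $\omega(s)+1$.

Some row-column pairs will be declared \emph{active}. For a row with subscript
$i$ and a column with subscript $j$, the entry of $\tau$ is $\omega(j-i)+1$ if
the pair is active, and $\omega(j-i)$ otherwise. By (\ref{eq:entry}), inactive
pairs impose no condition.

To choose the active pairs, walk through the \emph{sites} $(k,i)$, where
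$0\le k<m$ and $0\le i\le m$, as follows. Start at $(0,0)$. For even $k$ let $i$
increase from $0$ to $m$, and for odd $k$ let it decrease from $m$ to $0$. At
the end of each sweep but the last, increase $k$ by one and keep $i$. This walk
has $m^2$ steps inside blocks and $m-1$ steps between blocks. For a step from
$(k,i')$ to $(k,i)$, put $j=i+4k$ and activate the eight pairs
\begin{equation}\label{eq:eight}
\begin{array}{llll}
(P_{i'},a_j),&(Q_i,a_j),&(Q_i,b_j),&(R_i,a_j),\\[2pt]
(R_i,c_j),&(R_i,d_j),&(P_i,d_j),&(P_i,b_j).
\end{array}
\end{equation}
Case (i) applies to all of them. For a step from $(k,i)$ to $(k+1,i)$, put
$j=i+4k+2$ and activate $(P_i,h_j)$. Here case (ii) applies. In both cases
$0\le j<5m$.

We call the third coordinate of $P_i^k$ the \emph{signal} at the site $(k,i)$.
Finally, we alter two entries of $\alpha$. For $0\le\varepsilon\le1$, we require
the first signal of the walk to have valuation exactly $\varepsilon$, and the
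last signal to have valuation at least $1$. This defines a product problem
$\Pi(\varepsilon)$ of height at most $6m^2$, whose marks do not depend on
$\varepsilon$.

\begin{lem}\label{lem:no}
The problem $\Pi(0)$ has no solution.
\end{lem}

\begin{proof}
Suppose it has one, and replace all the vectors $P_i^k,a_j^k,\ldots$ by their
constant terms. They are non-zero at each $\bullet$ and zero at each $\circ$.
The first signal is non-zero and the last is zero. To reach a contradiction, we
show that a non-zero signal stays non-zero at each step.

Consider a step from $(k,i')$ to $(k,i)$. By (\ref{eq:entry}) and (i), each pair
in (\ref{eq:eight}) has scalar product zero in block $k$. In this paragraph we
write $P'$ for $P_{i'}^k$, drop the indices from the other vectors, and use
subscripts for coordinates. The eight equations are
\[
\begin{array}{ll}
P'_1a_1+P'_3a_3=0,\qquad&Q_1a_1+Q_3a_3=0,\\[2pt]
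Q_2b_2+Q_3b_3=0,&R_1a_1+R_3a_3=0,\\[2pt]
R_2c_2+R_3c_3=0,&R_1d_1+R_2d_2=0,\\[2pt]
P_1d_1+P_2d_2=0,&P_2b_2+P_3b_3=0.
\end{array}
\]
Assume that $P'_3\ne0$. Read line by line, the equations show in turn that
$a_1$, $Q_3$, $b_2$, $R_3$, $R_2$, $d_1$, $P_2$ and $P_3$ are non-zero.

For a step from $(k,i)$ to $(k+1,i)$, case (ii) gives
$P_i^k\cdot h_j^k+P_i^{k+1}\cdot h_j^{k+1}=0$. By the pattern of $h$, the new
signal is a non-zero multiple of the old one.
\end{proof}

\begin{lem}\label{lem:yes}
For $\varepsilon=2^{-m^2}$ the problem $\Pi(\varepsilon)$ has a solution.
\end{lem}

\begin{proof}
Put $P_0^0=(1,0,t^\varepsilon)$, and put $h_j^k=(0,0,(-1)^k)$ for all $j$ and
$k$. We define the other vectors along the walk. Let $z$ be the current signal.
For a step from $(k,i')$ to $(k,i)$, with $j=i+4k$, set
\begin{gather*}
Q_i^k=(1,1,z),\qquad R_i^k=(1,z,z),\qquad P_i^k=(1,z,z^2),\\
a_j^k=(-z,0,1),\quad b_j^k=(0,-z,1),\quad c_j^k=(0,1,-1),\quad d_j^k=(-z,1,0).
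\end{gather*}
The vector $P_{i'}^k$ has first coordinate $1$ and third coordinate $z$, so all
eight scalar products in (\ref{eq:eight}) vanish. For a step from $(k,i)$ to
$(k+1,i)$, set $P_i^{k+1}=(1,0,z)$. Then
$P_i^k\cdot h_j^k+P_i^{k+1}\cdot h_j^{k+1}=0$. No vector is defined twice. In
the remaining vectors put $1$ at each $\bullet$ and $0$ elsewhere.

All patterns are obeyed. For each active pair, the terms of least weight in
(\ref{eq:entry}) add up to zero, and the other terms have valuation at least
$\omega(j-i)+1$. The signal is squared $m^2$ times, so its last value is $t$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $m\ge1$ and $n\ge61m+9$. There is a non-liftable pair of $n\times n$ integer
matrices, with entries of absolute value less than $n^2$, at distance at most
$2^{-m^2}$ from $\mathcal{TC}_n$. Consequently $\delta_n\ge2^{m^2-1}$.
\end{prop}

\begin{proof}
For the format of $\Pi(\varepsilon)$ we have $3p+9q+r=61m+9$. Append $n-61m-9$
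columns of unmarked zeros to $\beta$, and as many columns of zeros to $\tau$.
This does not affect solvability, since the new columns of $V$ may be zero.
Apply Proposition~\ref{prop:reduction} with $L=6m^2$, and put
\[
w=\Phi(\Pi(0)),\qquad w'=\Phi(\Pi(2^{-m^2})).
\]
The entries of $w$ are integers of absolute value at most $756m^2<n^2$, and $w'$
is within distance $2^{-m^2}$ of $w$. By Lemmas~\ref{lem:no} and~\ref{lem:yes},
the pair $w'$ is liftable and $w$ is not. Every tropical basis contains a
polynomial that rejects $w$, and Lemma~\ref{lem:near} bounds its degree from
below.
\end{proof}

\section{A formula for a tropical basis}\label{sec:formula}

In this section $I\subset F[x_1,\dots,x_N]$ is any homogeneous prime ideal. Its
zero set is a cone $Z$, of dimension $d\ge1$ and degree $D$. We call
$w\in\RR^N$ liftable if it is the valuation of a point of $Z$ over $K$, and we
define tropical bases as before. The initial form $\ini_wf$ of a polynomial
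$f\in F[x]$ is the sum of its terms of least $w$-weight. The initial forms of the
elements of $I$ generate the ideal $\ini_wI$, which has the same Hilbert
function as $I$. The Fundamental Theorem of tropical geometry
\cite[\S3.2]{MS} states that $w$ is liftable if and only if $\ini_wI$ contains
no monomial.

Let $u=(u_{ab})$ be a $d\times N$ matrix of indeterminates, and let $E=F(u)$.
The $d$ linear forms $\ell=ux$ have no common zero on $Z$ other than the origin,
over any extension of $E$. So they give a Noether normalization: the domain
$E[Z]=E\otimes_F F[x]/I$ is a finite module of rank $D$ over the polynomial ring
$E[\ell]$. Consider the product $\mu=x_1x_2\cdots x_N$ as an element of $E[Z]$.
Its minimal polynomial over the field $E(\ell)$ has the form
\[
\chi(\ell,T)\ =\ T^e+\chi_1(\ell)\,T^{e-1}+\dots+\chi_e(\ell),\qquad e\le D.
\]
Since $E[\ell]$ is integrally closed, each $\chi_i$ lies in $E[\ell]$, and $\chi$
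generates the kernel of the graded homomorphism $E[\ell,T]\to E[Z]$ that sends
$T$ to $\mu$. Hence $\chi_i$ is homogeneous of degree $iN$.

\begin{defn}\label{def:formula}
Let $\rho\in F[u]$ be the least common denominator of the coefficients of
$\chi$. The polynomials $R_\gamma\in F[x]$ are the non-zero coefficients in the
expansion
\[
\rho(u)\cdot\chi(ux,\ x_1x_2\cdots x_N)\ =\ \sum_\gamma R_\gamma(x)\,u^\gamma .
\]
\end{defn}

\begin{ex}
Let $Z$ be the line $x_1=x_2$ in the plane. Then $\ell=u_1x_1+u_2x_2$ and
$\chi=T-\ell^2/(u_1+u_2)^2$. The expansion is
\[
(u_1+u_2)^2x_1x_2-(u_1x_1+u_2x_2)^2\ =\
(x_1x_2-x_1^2)\,u_1^2+(x_1x_2-x_2^2)\,u_2^2 .
\]
If $w_1\ne w_2$, then one of the two coefficients has initial form $x_1x_2$.
\end{ex}

\begin{thm}\label{thm:formula}
The $R_\gamma$ are homogeneous elements of $I$ of degree $Ne\le ND$. If $w$ is
not liftable, then the initial form $\ini_wR_\gamma$ is a scalar multiple of
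$\mu^e$ for some $\gamma$. In particular, the $R_\gamma$ form a tropical basis.
\end{thm}

\begin{proof}
The polynomial expanded in Definition~\ref{def:formula} is homogeneous of degree
$Ne$ in $x$, and it is zero in $E[Z]$. The monomials $u^\gamma$ are linearly
independent over $F$, so the first assertion follows.

Let $w$ be non-liftable, and put $\sigma=w_1+\dots+w_N$. Let $F'$ be an algebraic
closure of $E$, let $K'=F'(\!(t^\RR)\!)$, and let $\mathcal O\subset K'$ be the
ring of series of non-negative valuation. We embed $E$ into $K'$ by the
$F$-homomorphism
\[
\iota(u_{ab})\ =\ u_{ab}\,t^{-w_b},
\]
and we write $\chi^w$ and $\chi_i^w$ for the images of $\chi$ and $\chi_i$. In
the coordinates $y_b=t^{-w_b}x_b$ we have $\iota(u)x=uy$ and
$\mu(x)=t^\sigma\mu(y)$.

We claim that for every $\lambda\in\mathcal O^d$, each root $\theta$ of
$\chi^w(\lambda,T)$ has valuation greater than $\sigma$. The homomorphism
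$E[\ell,T]/(\chi)\to E[Z]$ is injective and finite, and it remains so after
extension of scalars along $\iota$. By lying over, there is a point
$x\in Z(K')$ with $uy=\lambda$ and $t^\sigma\mu(y)=\theta$.

Let $Z_0$ be the zero set of $\ini_wI$. It is a cone of dimension $d$ defined
over $F$, so the forms $uy$ have no common zero on $Z_0(F')$ other than the
origin. If a point of $Z(K')$ has its $y$-coordinates in $\mathcal O$, then their
constant terms form a point of $Z_0(F')$. Suppose that the least valuation of a
coordinate of our $y$ were $-s<0$. As $Z$ is a cone, the constant terms of
$t^sy$ would form a non-zero point of $Z_0(F')$. This point would be annihilated
by $u$, because $u(t^sy)=t^s\lambda$. So $y\in\mathcal O^N$. Since $\ini_wI$
contains a monomial, $\mu$ vanishes on $Z_0$. Thus $\val\mu(y)>0$, and the claim
is proved.

The claim implies that $\val\chi_i^w(\lambda)>i\sigma$ for all
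$\lambda\in\mathcal O^d$. As $F'$ is infinite, every coefficient of $\chi_i^w$
has valuation greater than $i\sigma$. Therefore, as a polynomial in $y$,
\begin{equation}\label{eq:dominant}
\chi^w\bigl(uy,\ t^\sigma\mu(y)\bigr)\ =\
t^{e\sigma}\bigl(\mu(y)^e+H(y)\bigr),
\end{equation}
where all coefficients of $H$ have positive valuation.

Write $R_\gamma=\sum_\nu r_{\gamma\nu}x^\nu$, and let $\bar\gamma\in\ZZ^N$ be
the vector of column sums of the exponent matrix $\gamma$. By
Definition~\ref{def:formula}, the product of (\ref{eq:dominant}) with the
non-zero scalar $\iota(\rho)$ equals
\[
\sum_{\gamma,\nu}r_{\gamma\nu}\,u^\gamma\,t^{\,w\cdot(\nu-\bar\gamma)}\,y^\nu .
\]
The $u^\gamma$ are linearly independent over $F$, so there is no cancellation.
The coefficient of $y^\nu$ has valuation equal to the minimum of
$w\cdot(\nu-\bar\gamma)$ over all $\gamma$ with $r_{\gamma\nu}\ne0$. By
(\ref{eq:dominant}), this valuation is strictly smaller for $\nu=(e,\dots,e)$
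than for any other $\nu$. So every pair $(\gamma,\nu)$ that minimizes
$w\cdot(\nu-\bar\gamma)$ subject to $r_{\gamma\nu}\ne0$ has $\nu=(e,\dots,e)$.
If $\gamma$ comes from such a pair, then $\mu^e$ is the only monomial of least
weight in $R_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The commuting variety is an irreducible cone in a space of dimension $N=2n^2$
\cite{Ge,MoT}. It is the zero set of $n^2$ quadrics, so its degree is at most
$2^{n^2}$ by B\'ezout's inequality. Theorem~\ref{thm:formula} gives the tropical
basis and the upper bound. Proposition~\ref{prop:lower} gives the lower bound.
\end{proof}

One may wish a tropical basis to lie in, and to generate, the ideal $J$ generated
by the entries of $XY-YX$. This does not change the order of the exponent. By
Koll\'ar's effective Nullstellensatz \cite{Ko}, the $3^{n^2}$-th power of any
element of $\sqrt J$ lies in $J$. A polynomial and its powers reject the same
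vectors. So these powers of the $R_\gamma$, together with the entries of
$XY-YX$, form a basis of the desired kind, again of degree $2^{O(n^2)}$.

Morrison and Tran also proposed the study of longer commuting tuples. These
varieties are reducible in general, but our bounds carry over.

\begin{cor}
Fix $s\ge2$. The least degree of a tropical basis for the variety of $s$-tuples
of pairwise commuting $n\times n$ matrices is $2^{\Theta(n^2)}$.
\end{cor}

\begin{proof}
The tuple $(A,B,B,\dots,B)$ is liftable if and only if $(A,B)$ is. The proof of
Lemma~\ref{lem:near} applies to tuples without change, so
Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, form all
products that have one factor $R_\gamma$ for each irreducible component. These
products vanish on the whole variety. A non-liftable vector is rejected by a
suitable factor for each component, and hence by one of the products. By
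B\'ezout's inequality the degrees of the components add up to at most
$2^{s^2n^2}$. So the products have degree at most $sn^2\,2^{s^2n^2}$.
\end{proof}

\section{Related work and open questions}\label{sec:related}

The closest earlier work is \cite{MT}, where $\mathcal{TC}_2$ and
$\mathcal{TC}_3$ are computed and obstructions of degrees three and four are
found for $n=3$. That paper poses a second problem, which we have not addressed:
to characterize the pairs that commute under the min-plus product
$(A\odot B)_{ij}=\min_k(A_{ik}+B_{kj})$. See \cite{KSS} for results on such
pairs. Commuting in this sense is not sufficient for liftability \cite{MT}. It is
not necessary either, contrary to a statement in the preprint version of
\cite{MT}. The matrices
$\left(\begin{smallmatrix}1&1\\1&t\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}t&-1\\-1&1\end{smallmatrix}\right)$ commute, but their
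valuations satisfy $(A\odot B)_{21}=1$ and $(B\odot A)_{21}=0$.

Bogart, Jensen, Speyer, Sturmfels and Thomas \cite{BJSST} gave an algorithm for
tropical bases. Hept and Theobald \cite{HT} obtained bases with few elements by
projecting onto hypersurfaces. Joswig and Schr\"oter \cite{JS} bounded the degree
of a tropical basis in terms of a universal Gr\"obner basis, which in general
gives a doubly exponential estimate. Definition~\ref{def:formula} also uses a
projection onto a hypersurface. Expanding its equation in the coefficients of a
generic projection is the classical way to recover equations from a Chow form.
The behaviour of Chow forms under torus degenerations is studied in \cite{KSZ}.

Lifting problems for matrices of low rank were linked to matroid representations
in \cite{DSS}. Kim and Roush \cite{KR} encoded polynomial equations in such
problems, and Katz and Payne \cite{KP} proved universality for realization spaces
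of tropical fans. Like Section~\ref{sec:equations}, these results go back to the
constructions of von Staudt and Mn\"ev \cite{Mn}. Chains of powers are the
standard source of lower bounds for the Nullstellensatz; see the examples in
\cite{Ko}. The new points in Section~\ref{sec:squarings} are that the chain is
forced by the valuations of two commuting matrices, and that its length is
proportional to the number of their entries.

We close with some questions.

\begin{enumerate}
\item Does $n^{-2}\log_2\delta_n$ converge? Our bounds place its limit points
between $61^{-2}$ and $1$, and we have not tried to optimize the lower constant.
\item What is $\delta_3$, and what is a smallest tropical basis for
$\mathcal{TC}_3$? The general formula gives no useful answer for such small $n$.
\item What is the least $n$ for which $\mathcal{TC}_n$ depends on the
characteristic of $F$?
\item Does Theorem~\ref{thm:universal} have a converse? That is, can liftability
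of a pair with entries written in binary be reduced in polynomial time to
solvability of polynomial equations over $F$?
\end{enumerate}

\end{document}
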